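\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,paralist}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\relint}{relint}

\title[Tverberg counterexamples without the Whitney trick]{Counterexamples to the topological Tverberg conjecture without the Whitney trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $r\ge 2$, $d\ge 1$, and $N=(r-1)(d+1)$. The topological Tverberg conjecture predicted that every continuous map from the $N$-simplex $\Delta_N$ to $\R^d$ identifies $r$ points from pairwise disjoint faces. Tverberg \cite{tverberg} had proved this for affine maps. For continuous maps it was established by B\'ar\'any, Shlosman and Sz\H{u}cs \cite{bss} when $r$ is a prime, and by \"Ozaydin \cite{ozaydin} when $r$ is a prime power. For all other $r$, Frick \cite{frick} found counterexamples in the dimensions $d=rk+1$, $k\ge 3$, and hence for all $d\ge 3r+1$. He combined equivariant maps of \"Ozaydin, the $r$-fold van Kampen theorem of Mabillard and Wagner \cite{mw}, and a reduction to a skeleton that is due to Gromov \cite{gromov} and to Blagojevi\'c, Frick and Ziegler \cite{bfz}. The bound on $d$ was lowered to $3r$ in \cite{mw}, and to $2r+1$ by Avvakumov, Mabillard, Skopenkov and Wagner \cite{amsw}. The simplest proof known to us is the one from \cite{amsw}, as presented in Skopenkov's survey \cite{skopenkov}. Like the original, it uses finger moves to make the algebraic $r$-fold intersection numbers vanish, and then cancels $r$-fold points in pairs by an $r$-fold Whitney trick.

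Here we give a short proof that needs neither step. We choose $d-1$ coordinates of the map so that the $r$-tuples they fail to separate form a complex of dimension at most $r-1$, and so that different tuples, up to order, share points only along its $(r-3)$-skeleton. The last coordinate is then read off from an equivariant map on this complex. We use only the mapping degree, Tietze's extension theorem, and the fact that a piecewise linear (PL) map between finite complexes is simplicial for suitable subdivisions \cite[Theorem~2.14]{rs}. The construction works for all $d\ge 2r$. The case $d=2r$ is listed as open in \cite{skopenkov}, which refers to a remark about it in \cite{amsw}.

From now on $r\ge 6$ is an integer that is not a prime power. All complexes are finite, all maps are continuous, and $K^{(j)}$ is the $j$-skeleton of $K$. A \emph{Tverberg set} of a map $f\colon K\to\R^n$ is a set of $r$ points that lie in pairwise disjoint faces of $K$ and have the same image. This notion always refers to the faces of $K$, even after we subdivide. Real numbers are \emph{generic} if they are algebraically independent over $\Q$. For $J\subseteq[r]=\{1,\dots,r\}$ let $\one_J\in\R^r$ be the indicator vector of $J$, and let $D=\R\one_{[r]}$ be the diagonal. The symmetric group $\Sym_r$ acts on $\R^r$ and on $K^r$ by permuting coordinates.

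The assumption on $r$ enters only through the following relative form of a result of \"Ozaydin \cite{ozaydin}. The proof is his transfer argument written out in terms of degrees, with binomial coefficients in place of the indices of Sylow subgroups. Binomial coefficients are used to the same end by Avvakumov, Karasev and Skopenkov \cite{aks}.

\begin{lemma}\label{lem:extend}
Let $M$ be a simplicial complex of dimension at most $r-1$ with a free simplicial $\Sym_r$-action. Let $\varphi\colon M^{(r-3)}\to\R^r$ be an equivariant map, each value of which has at least three distinct coordinates. Then $\varphi$ extends to an equivariant map $M\to\R^r\setminus D$.
\end{lemma}

\begin{proof}
Let $p$ be a prime and write $r=p^am$ with $a\ge0$ and $p\nmid m$. Then $p^a<r$, and $(1+z)^r\equiv(1+z^{p^a})^m$ shows that $\binom{r}{p^a}\equiv m\not\equiv0\pmod p$. Thus no prime divides all of $\binom r1,\dots,\binom r{r-1}$, and there are integers $n_j$ with
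\[
\sum_{j=1}^{r-1}n_j\binom rj=1 .
\]

Let $S\cong S^{r-2}$ be the unit sphere of $D^\perp$, with a fixed orientation. Orthogonal projection followed by normalization is an equivariant homotopy equivalence $\rho\colon\R^r\setminus D\to S$. As $S$ is $(r-3)$-connected, we can extend $\varphi$, one orbit of faces at a time, to an equivariant map $M^{(r-2)}\to\R^r\setminus D$.

Let $\emptyset\ne J\subsetneq[r]$. By hypothesis $\rho\varphi(M^{(r-3)})$ misses the point $\rho(\one_J)$. So for each oriented $(r-2)$-face $\tau$ the map $\rho\varphi|_\tau$ has a well-defined degree $b_J(\tau)$ over this point. Extend $b_J$ linearly to chains. For every oriented $(r-1)$-face $\sigma$ and every $\pi\in\Sym_r$ we have
\[
b_J(\partial\sigma)=\deg(\rho\varphi|_{\partial\sigma})
\qquad\text{and}\qquad
b_{\pi J}(\pi\tau)=\operatorname{sgn}(\pi)\,b_J(\tau),
\]
because degrees are additive and $\pi$ acts on $S$ with degree $\operatorname{sgn}(\pi)$. By the choice of the $n_j$, the sum $b=\sum_J n_{|J|}\,b_J$ satisfies
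\[
b(\partial\sigma)=\deg(\rho\varphi|_{\partial\sigma})
\qquad\text{and}\qquad
b(\pi\tau)=\operatorname{sgn}(\pi)\,b(\tau).
\]
Pick one $(r-2)$-face $\tau$ from each orbit, and change $\varphi$ in its interior by a connected sum with a map $S^{r-2}\to S\subset \R^r\setminus D$ of degree $-b(\tau)$. Repeat the change equivariantly along the orbit. On $\pi\tau$ this inserts a sphere of degree $-\operatorname{sgn}(\pi)\,b(\tau)=-b(\pi\tau)$. Hence the degree on each $\partial\sigma$ changes by $-b(\partial\sigma)$ and becomes zero. So the new map extends over one $(r-1)$-face from each orbit, and then equivariantly over $M$.
\end{proof}

The next lemma takes the place of the Whitney trick. Its model is a known observation about double points, see the introduction of Melikhov \cite{melikhov}: if an immersion has no triple points, then each double point determines its partner, so an equivariant map from the pairs of double points to a sphere can serve as additional coordinates. Treating one coordinate at a time is also the idea behind the removal of singularities of Gromov and Eliashberg \cite[Section~2.1]{pdr}. In our setting a point need not determine its partners, but Lemma~\ref{lem:extend} allows us to prescribe the equivariant map wherever it does not.

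\begin{lemma}\label{lem:lift}
Let $K$ be a simplicial complex and $f\colon K\to\R^n$ a PL map with finite fibers. Suppose that
\begin{compactenum}[\rm(i)]
\item the points of $\R^n$ whose fiber contains a Tverberg set form a set of dimension at most $r-1$;
\item the points of $\R^n$ whose fiber contains two different Tverberg sets form a set of dimension at most $r-3$.
\end{compactenum}
Then there is a map $h\colon K\to\R$ that is not constant on any Tverberg set of $f$.
\end{lemma}

\begin{proof}
Choose a subdivision $K'$ of $K$ and a triangulation of $f(K)$ for which $f$ is simplicial. Since its fibers are finite, $f$ is injective on each face of $K'$. Let
\[
M=\{(x_1,\dots,x_r)\in K^r \:|\: \{x_1,\dots,x_r\}\text{ is a Tverberg set of }f\}.
\]
For $x\in M$ let $\tau_i$ be the face of $K'$ with $x_i\in\relint\tau_i$. The faces $\tau_1,\dots,\tau_r$ lie in pairwise disjoint faces of $K$, and $f$ maps each of them isomorphically onto the same simplex $\tau$. The $r$ inverse maps together embed $\tau$ into $M$. The simplices obtained in this way triangulate $M$, and $\Sym_r$ acts freely and simplicially. By~(i) we have $\dim M\le r-1$.

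Let $h_0\colon K\to\R$ be affine on the faces of $K'$, with generic values at the vertices. Define an equivariant map $\varphi\colon M^{(r-3)}\to\R^r$ by
\[
\varphi(x)=(h_0(x_1),\dots,h_0(x_r)).
\]
A face of $M^{(r-3)}$ is mapped onto the convex hull of at most $r-2$ vectors. The entries of these vectors are values of $h_0$ at distinct vertices, since the $\tau_i$ are disjoint. So for $\emptyset\ne J\subsetneq[r]$ these vectors, together with $\one_J$ and $\one_{[r]}$, are linearly independent. Thus no $\varphi(x)$ lies in the span of $\one_J$ and $\one_{[r]}$, which means that every $\varphi(x)$ has at least three distinct coordinates. Lemma~\ref{lem:extend} provides an equivariant extension $\varphi=(\varphi_1,\dots,\varphi_r)\colon M\to\R^r\setminus D$.

We claim that $\varphi_1(x)$ depends only on $x_1$. Let $x,x'\in M$ with $x_1=x_1'$. The associated faces $\tau_i$ and $\tau_i'$ all lie over the same simplex $\tau$. If $\dim\tau\le r-3$, then $\varphi_1(x)=h_0(x_1)=\varphi_1(x')$. If $\dim\tau\ge r-2$, then $\{\tau_1,\dots,\tau_r\}=\{\tau'_1,\dots,\tau'_r\}$, for otherwise every fiber over $\relint\tau$ would contain two different Tverberg sets, contrary to~(ii). So $x'$ arises from $x$ by permuting $x_2,\dots,x_r$, and $\varphi_1(x)=\varphi_1(x')$ by equivariance.

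Therefore $h(x_1)=\varphi_1(x)$ defines a function on the image of the projection $M\to K$, $x\mapsto x_1$. As $M$ is compact, this image is closed and the projection is a quotient map onto it. Hence $h$ is continuous, and it extends to $K$ by Tietze's theorem. For every $x\in M$ equivariance gives $(h(x_1),\dots,h(x_r))=\varphi(x)\notin D$.
\end{proof}

Although we will not need this, Lemma~\ref{lem:lift} also yields the counterexamples to the $r$-fold van Kampen--Flores statement in \cite[Corollary~3]{frick}. Let $\dim K=(r-1)k$ with $k\ge3$. By general position \cite[Chapter~IV]{hudson} there is a PL map $f\colon K\to\R^{rk-1}$ with finite fibers such that, for each $q$, the points with at least $q$ preimages form a set of dimension at most $rk-1-q(k-1)$. The cases $q=r$ and $q=r+1$ give (i) and~(ii), so $(f,h)\colon K\to\R^{rk}$ has no Tverberg set.

To deal with the whole simplex we use the coloring that underlies the prismatic maps of Mabillard and Wagner \cite{mw}. Take $2r-1$ colors and $r$ vertices of each color. Let $X$ be the complex whose faces are the sets with at most one vertex of each color. Sending each vertex to its color defines a simplicial map $\chi\colon X\to\Delta_{2r-2}\subset\R^{2r-2}$ that is injective on every face.

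\begin{lemma}\label{lem:generic}
Let $g\colon X\to\R$ be affine on the faces of the barycentric subdivision of $X$, with generic values at the vertices of this subdivision. Then $f=(\chi,g)$ satisfies the hypotheses of Lemma~\ref{lem:lift}.
\end{lemma}

\begin{proof}
The map $f$ is PL and has finite fibers. We first show that the points with at least $q$ preimages form a set of dimension at most $2r-1-q$.

Let $\beta$ be a face of the barycentric subdivision of $\Delta_{2r-2}$. Its vertices $v_0,\dots,v_s$ are the barycenters of a chain of faces; let $v_0$ belong to the largest one. Consider $q$ different faces $\beta_1,\dots,\beta_q$ of the barycentric subdivision of $X$ that $\chi$ maps onto $\beta$. The vertex of $\beta_i$ over $v_0$ determines $\beta_i$, because it is the barycenter of a face of $X$ that contains $\beta_i$ and on which $\chi$ is injective. So these $q$ vertices are distinct. Let $a_{ij}$ be the value of $g$ at the vertex of $\beta_i$ over $v_j$. Then $a_{10},\dots,a_{q0}$ are algebraically independent over the field $E$ generated by the $a_{ij}$ with $j\ge1$.

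Write the points of $(\relint\beta)\times\R$ as
\[
\frac{(v_0+t_1v_1+\dots+t_sv_s,\;u)}{1+t_1+\dots+t_s},\qquad t_1,\dots,t_s>0,\quad u\in\R .
\]
Such a point lies in $f(\beta_1)\cap\dots\cap f(\beta_q)$ if and only if
\[
u-a_{i1}t_1-\dots-a_{is}t_s=a_{i0}\qquad\text{for }i=1,\dots,q.
\]
If this system has a solution, then its left-hand sides are linearly independent forms. Indeed, a dependence could be chosen with coefficients in $E$, and it would also hold for the $a_{i0}$. So the solution space is empty or has dimension $s+1-q\le 2r-1-q$. There are finitely many choices of $\beta,\beta_1,\dots,\beta_q$, and the bound follows. For $q=r$ it gives~(i).

Now let $\{x_1,\dots,x_r\}$ be a Tverberg set of $f$, and let $y=\chi(x_i)$. We use barycentric coordinates. For each color $c$ with $y_c>0$, each $x_i$ puts weight $y_c$ on one vertex of color $c$, and these $r$ vertices are distinct. Thus $x_1+\dots+x_r$ puts weight $y_c$ on \emph{every} vertex of color $c$, so this sum depends only on $y$. Consequently two different Tverberg sets in one fiber cannot share $r-1$ points. Their union has at least $r+2$ points, and the bound for $q=r+2$ gives~(ii).
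\end{proof}

It remains to apply the pigeonhole principle. The color classes of size $r-1$ in the following proof are the usual device for raising the dimension, see de Longueville \cite[Proposition~2.5]{longueville}.

\begin{theorem}[Counterexamples for all $d\ge 2r$]\label{thm:main}
Suppose that $r\ge6$ is not a prime power, that $d\ge 2r$, and that $N=(r-1)(d+1)$. Then some continuous map $F\colon\Delta_N\to\R^d$ satisfies $F(\sigma_1)\cap\dots\cap F(\sigma_r)=\emptyset$ whenever $\sigma_1,\dots,\sigma_r$ are pairwise disjoint faces of $\Delta_N$.
\end{theorem}

\begin{proof}
Since $N+1=(2r-1)r+(d-2r)(r-1)$, we can color the vertices of $\Delta_N$ with $d-1$ colors so that $2r-1$ classes have size $r$ and the others have size $r-1$. Regard $X$ as a subcomplex of $\Delta_N$ on the classes of size $r$. The coloring extends $\chi$ to a simplicial map $\chi\colon\Delta_N\to\Delta_{d-2}\subset\R^{d-2}$. By Lemmas~\ref{lem:lift} and~\ref{lem:generic} there are maps $g,h\colon X\to\R$ such that $(\chi,g,h)$ has no Tverberg set in $X$. Extend $g$ and $h$ to $\Delta_N$ by Tietze's theorem, and let
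\[
F=(\chi,g,h)\colon\Delta_N\to\R^{d-2}\times\R\times\R .
\]

Suppose that $\{x_1,\dots,x_r\}$ is a Tverberg set of $F$, and let $\sigma_i$ be the smallest face containing $x_i$. The $\sigma_i$ are pairwise disjoint, and they all use the same colors because $\chi(x_1)=\dots=\chi(x_r)$. No class has more than $r$ vertices. So each color that is used has exactly $r$ vertices, one in each $\sigma_i$. Hence all $\sigma_i$ are faces of $X$, which contradicts the choice of $g$ and $h$.
\end{proof}

For $d=rk+1$ with $k\ge3$ we have $N=(r-1)(rk+2)$, and Theorem~\ref{thm:main} becomes Frick's theorem \cite[Theorem~4]{frick}. The smallest case of Theorem~\ref{thm:main} is $r=6$ and $d=12$. It gives a map $\Delta_{65}\to\R^{12}$, compared with $\Delta_{100}\to\R^{19}$ in \cite{frick} and $\Delta_{70}\to\R^{13}$ in \cite{amsw}. The argument does not decide the conjecture for $2\le d<2r$.

\end{document}
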